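\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Sig}{\Sigma}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\nz}[1]{\lVert#1\rVert_0}
\newcommand{\ol}{\overline}
\newcommand{\co}{\operatorname{co}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\ZL}{\mathbb{L}^0}
\newcommand{\OL}{\mathbb{L}^1}
\newcommand{\IL}{\mathbb{L}^\infty}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
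\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\one}{\mathbf{1}}

\title[Local convexity in $\mathbb{L}^0$ on closed convex sets]{Local convexity in $\mathbb{L}^0$ and uniform integrability of closed convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equivalent probability measures, uniform integrability, local convexity, convergence in probability, minimax theorem}
\subjclass[2020]{46A55, 46E30, 46A16, 60A10}

\begin{document}

\begin{abstract}
Let $\cK$ be a closed convex set in $\ZL_+(\bP)$ that is bounded in probability. We prove that $\cK$ is uniformly integrable under some $\Q\sim\bP$ if and only if the $\ZL(\bP)$-topology is locally convex on $\cK$. This answers a question of Kardaras. More generally, we show that the uniform condition by which Gao, Leung and Xanthos characterized the agreement of the $\ZL(\Q)$- and $\OL(\Q)$-topologies follows from its pointwise version on every convex set that is closed in $\ZL(\bP)$ or norm closed in $\OL(\bP)$, positive or not. We also construct a separable, indeed relatively compact, convex bounded set in $\OL_+[0,1]$ on which the $\ZL$-topology is locally convex but agrees with no $\OL(\Q)$-topology. These results decide the closed, separable and compact cases of the problem left open by Gao, Leung and Xanthos.
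\end{abstract}

\maketitle

\section{Introduction}

Many arguments in Mathematical Finance are free to replace the physical measure by an equivalent one, and they gain much when the set of payoffs at hand becomes uniformly integrable under the new measure. One would like to recognize such sets by looking only at convergence in probability. Following Brannath and Schachermayer \cite{BS}, this problem was studied by Kardaras and \v{Z}itkovi\'c \cite{KZ}, Kardaras \cite{K}, and Gao, Leung and Xanthos \cite{GLX0,GLX}, who related it to local convexity.

Fix a probability space $(\Om,\Sig,\bP)$ and write $\E$ for $\E_\bP$. The $\ZL(\bP)$-topology, that of convergence in probability, is given by the complete metric $\nz{X-Y}$, where $\nz{X}=\E[\abs{X}\wedge1]$. It does not change when $\bP$ is replaced by an equivalent probability measure $\Q\sim\bP$. A bar denotes closure in this topology. A \emph{forward convex combination (FCC)} of $(X_n)$ is a sequence $(Y_k)$ with $Y_k\in\co\{X_n:n\geq k\}$. A set $\cW$ is \emph{solid} if $X\in\cW$ and $\abs{Y}\leq\abs{X}$ imply $Y\in\cW$.

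Let $\cK\subseteq\ZL(\bP)$ be convex. The $\ZL(\bP)$-topology on $\cK$ is \emph{locally convex at} $X\in\cK$ if $X$ has a base of convex relative neighborhoods, and \emph{locally convex on $\cK$} if this holds at each point. As in \cite{GLX}, it is \emph{uniformly locally convex-solid on} $\cS\subseteq\cK$ if each neighborhood of $0$ contains a convex solid set $\cW$ such that $(X+\cW)\cap\cK$ is a relative neighborhood of $X$ for all $X\in\cS$. When $\cS=\{X\}$, it is called \emph{locally convex-solid at $X$}.

The two results closest to ours are the following.

\begin{thm}[\cite{K}]\label{tK}
Let $\cK\subseteq\ZL_+(\bP)$ be convex and bounded in probability, and suppose that $0\leq Y\leq X\in\cK$ implies $Y\in\cK$. The following are equivalent.
\begin{enumerate}
\item The $\ZL(\bP)$-topology is locally convex on $\cK$.
\item For some $\Q\sim\bP$, the $\ZL(\Q)$- and $\OL(\Q)$-topologies agree on $\cK$.
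\item For some $\Q\sim\bP$, the set $\cK$ is $\Q$-uniformly integrable.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{GLX}}]\label{tGLX}
For a convex bounded set $\cK$ in $\OL(\bP)$, Condition (2) of Theorem \ref{tK} holds if and only if the $\ZL(\bP)$-topology on $\cK$ is uniformly locally convex-solid on $\cK$. If $\cK$ is also $\ZL(\bP)$-closed, then Conditions (2) and (3) are equivalent.
\end{thm}

Kardaras \cite[\S3.2]{K} asked whether (1) and (2) in Theorem \ref{tK} remain equivalent without the solidity assumption, and whether all three conditions are equivalent for closed sets. What Theorem \ref{tGLX} leaves undecided is the implication (1)$\implies$(2). It is known for the closed convex hull of a convergent positive sequence \cite{KZ}, and for a class of positive sets that includes convex hulls of bounded sequences \cite[Theorems 1.7 and 3.6]{GLX}. It fails for a compact set that is not positive, and for a positive set that is neither closed nor separable; these are Examples A and B of \cite{GLX}. The following problem was therefore posed in \cite{GLX}.

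\begin{enumerate}
\item[(Q1')] Does (1) imply (2) for a convex bounded set in $\OL_+(\bP)$ that is closed, or separable, or both (for instance, compact) in $\ZL(\bP)$?
\end{enumerate}

\medskip

We settle every case of (Q1'). For closed sets, and so for compact ones, the answer is positive. This also completes the answer to the second question of Kardaras.

\begin{thm}\label{tA}
Let $\cK\subseteq\ZL_+(\bP)$ be convex, $\ZL(\bP)$-closed and bounded in probability. Then Conditions (1), (2) and (3) of Theorem \ref{tK} are equivalent.
\end{thm}

Behind this is our main result, which removes the word ``uniformly'' from Theorem \ref{tGLX} for closed sets. Closedness in norm is enough, and neither positivity nor boundedness is needed to pass from the pointwise to the uniform condition.

\begin{thm}\label{tB}
Let $\cK$ be a convex set that is either closed in $\ZL(\bP)$ or a norm closed subset of $\OL(\bP)$. The following are equivalent.
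\begin{enumerate}
\item The $\ZL(\bP)$-topology on $\cK$ is locally convex-solid at each point of $\cK$.
\item The $\ZL(\bP)$-topology on $\cK$ is uniformly locally convex-solid on $\cK$.
\item For each $\ep>0$ there is $A\in\Sig$ with $\bP(A)>1-\ep$ such that $\E[\abs{X_n-X}\one_A]\to0$ whenever $X_n,X\in\cK$ and $X_n\to X$ in probability.
\end{enumerate}
If $\cK$ is bounded in probability, they are equivalent to
\begin{enumerate}
\item[(4)] For some $\Q\sim\bP$, the $\ZL(\Q)$- and $\OL(\Q)$-topologies agree on $\cK$.
\end{enumerate}
If $\cK\subseteq\ZL_+(\bP)$, then (1)--(3) are equivalent to
\begin{enumerate}
\item[(5)] The $\ZL(\bP)$-topology is locally convex on $\cK$.
\end{enumerate}
\end{thm}

The additional hypotheses cannot be omitted. For (4), take $\cK=\ZL_+(\bP)$ on a purely atomic space with infinitely many atoms \cite[\S3.2]{K}; for (5), take Example A of \cite{GLX}. Also, norm closedness would not give uniform integrability in Theorem \ref{tA}, as Kardaras' example $\{X\geq0:\E[X]=1\}$ on a nonatomic space shows.

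Kardaras \cite[\S2.3]{K} showed that there is a largest part of $\Om$ on which a given set can be made uniformly integrable. For positive convex sets, we show that one convergent sequence detects this part exactly.

\begin{thm}\label{tC}
Let $\cK\subseteq\ZL_+(\bP)$ be nonempty, convex and bounded in probability. There is $\Om_0\in\Sig$, unique up to null sets, with the following properties.
\begin{enumerate}
\item For some $\Q\sim\bP$, the set $\{X\one_{\Om_0}:X\in\cK\}$ is $\Q$-uniformly integrable.
\item There are a sequence in $\cK$ converging in probability to some $X$, and an FCC of it converging in probability to some $Y$, such that $Y=X$ on $\Om_0$ and $Y>X$ on $\Om\setminus\Om_0$.
\end{enumerate}
\end{thm}

Finally, the separable case of (Q1') has a negative answer, even under several natural substitutes for closedness.

\begin{thm}[Example C]\label{tD}
On every nonatomic probability space there is a convex bounded set $\cK$ in $\OL_+(\bP)$ such that
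\begin{enumerate}
\item $\cK$ is a relatively compact (hence separable) $G_\delta$ subset of $\ZL(\bP)$, and it contains all countable convex combinations of its elements;
\item the $\ZL(\bP)$-topology is locally convex on $\cK$;
\item for no $\Q\sim\bP$ do the $\ZL(\Q)$- and $\OL(\Q)$-topologies agree on $\cK$.
\end{enumerate}
\end{thm}

For bounded sets, the results of \cite{GLX} supply a suitable measure for each point separately, and countably many such measures can be combined. The difficulty is to handle uncountably many points. Our key observation is that the weighted $\OL$-oscillation of $\cK$ at a point is a \emph{concave} function of the point. The order of the quantifiers can then be reversed by a minimax argument.

\section{Measuring the failure of local convexity}

We shall use two classical theorems.

\begin{lem}[Fan \cite{F}]\label{minimax}
Let $C$ be a nonempty compact convex set in a Hausdorff topological vector space and let $D$ be a nonempty convex set in a vector space. If $f:C\times D\to\R$ is concave and upper semicontinuous in the first variable and convex in the second, then $\max_C\inf_Df=\inf_D\max_Cf$.
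\end{lem}

\begin{lem}[Koml\'os \cite{Kom}]\label{komlos}
Each bounded sequence in $\OL(\bP)$ has a subsequence whose arithmetic means $S_m$ converge a.s.\ to an integrable random variable. In particular, it has an a.s.\ convergent FCC, namely $(2S_{2m}-S_m)$.
\end{lem}

Throughout Sections 2 and 3, $\cK$ is a nonempty convex set in $\ZL(\bP)$. For $X\in\cK$ and $\delta>0$, put
\begin{align*}
\cK(X,\delta)&=\{Y\in\cK:\nz{Y-X}<\delta\},\\
\cD(X,\delta)&=\co\{\abs{Y-X}:Y\in\cK(X,\delta)\}.
\end{align*}
For $A\in\Sig$ and $h\in\IL_+(\bP)$, define
\[
\lambda_A(X)=\lim_{\delta\downarrow0}\sup_{W\in\cD(X,\delta)}\nz{W\one_A},\qquad
\osc(X,h)=\lim_{\delta\downarrow0}\sup_{Y\in\cK(X,\delta)}\E[h\abs{Y-X}].
\]
The function $\osc(X,\cdot)$ takes values in $[0,\infty]$ and is increasing and sublinear. If $Y_n\in\cK$ and $Y_n\to X$ in probability, then $\limsup_n\E[h\abs{Y_n-X}]\leq\osc(X,h)$. For a suitable such sequence, the expectations converge to $\osc(X,h)$.

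The first lemma expresses the two local properties through $\lambda_\Om$. Its second part is essentially \cite[Lemma 2.4]{KZ}; see also \cite[Proposition 3.5]{GLX}.

\begin{lem}\label{lambda}
Let $X\in\cK$. The $\ZL(\bP)$-topology on $\cK$ is locally convex-solid at $X$ if and only if $\lambda_\Om(X)=0$. If $\cK\subseteq\ZL_+(\bP)$, this is also equivalent to local convexity at $X$.
\end{lem}

\begin{proof}
The set $\{Z:\abs{Z}\leq W\text{ for some }W\in\cD(X,\delta)\}$ is the smallest convex solid set containing $\cK(X,\delta)-X$. The supremum of $\nz{\cdot}$ over it is the same as over $\cD(X,\delta)$. This gives the first assertion.

Local convexity at $X$ means that $\sup\{\nz{Y-X}:Y\in\co\cK(X,\delta)\}\to0$ as $\delta\downarrow0$. For $X,Y\geq0$ we have $(Y-X)^-\leq X$, and so
\begin{equation}\label{neg}
\E\Big[\frac{(Y-X)^-}{1+X}\Big]\leq\nz{Y-X}.
\end{equation}
Suppose that $\cK$ is positive. Consider convex combinations $Y=\sum a_iY_i$ and $W=\sum a_i\abs{Y_i-X}$ with the same coefficients and with $Y_i\in\cK(X,\delta)$. Then $W-(Y-X)=2\sum a_i(Y_i-X)^-$, whence
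\begin{equation}\label{compare}
\E\Big[\frac{\abs{W-(Y-X)}}{1+X}\Big]\leq2\delta.
\end{equation}
Thus $\nz{W-(Y-X)}\to0$ as $\delta\downarrow0$, uniformly over all such pairs. The second assertion follows.
\end{proof}

We now describe $\lambda_A$ by means of weights. Let $\cH_A=\{h\in\IL(\bP):0\leq h\leq\one_A\}$. For $X\in\cK$, $h\in\cH_A$ and a nonempty set $\cS\subseteq\cK$, put
\[
F_A(X,h)=\E[\one_A-h]+\osc(X,h),\qquad
\gamma_A(\cS)=\inf_{h\in\cH_A}\sup_{X\in\cS}F_A(X,h).
\]
The next result is a quantitative form of the one-point case of \cite[Theorem 3.2]{GLX}. Its proof is of the kind used for the Nikishin--Maurey factorization theorems \cite{M}.

\begin{prop}\label{point}
For all $X\in\cK$ and $A\in\Sig$, we have $\lambda_A(X)=\inf_{h\in\cH_A}F_A(X,h)$.
\end{prop}

\begin{proof}
Pointwise minimization shows that, for $W\geq0$,
\begin{equation}\label{dual}
\nz{W\one_A}=\min_{h\in\cH_A}\E[\one_A-h+hW],
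\end{equation}
the minimum being attained at $h=\one_{A\cap\{W\leq1\}}$. If $W\in\cD(X,\delta)$, then $\E[hW]\leq\sup_{Y\in\cK(X,\delta)}\E[h\abs{Y-X}]$. Hence $\lambda_A(X)\leq F_A(X,h)$ for every $h\in\cH_A$.

Conversely, let $c>\lambda_A(X)$. Choose $\delta$ such that $\nz{W\one_A}\leq c$ for all $W\in\cD(X,\delta)$. The set
\[
\cV=\{V\in\IL(\bP):0\leq V\leq W\text{ for some }W\in\cD(X,\delta)\}
\]
is convex, and $\cH_A$ is convex and weak$^*$ compact. Apply Lemma \ref{minimax} to $-\E[\one_A-h+hV]$ on $\cH_A\times\cV$. By \eqref{dual}, we obtain $h\in\cH_A$ such that $\E[\one_A-h+hV]\leq c$ for all $V\in\cV$. Taking $V=\abs{Y-X}\wedge n$ with $Y\in\cK(X,\delta)$, and letting $n\to\infty$, gives $F_A(X,h)\leq c$.
\end{proof}

Call $B\in\Sig$ \emph{regular for} $\cS$ if $\osc(X,\one_B)=0$ for all $X\in\cS$. Equivalently, $\E[\abs{X_n-X}\one_B]\to0$ whenever a sequence $(X_n)$ in $\cK$ converges in probability to some $X\in\cS$. Call $B$ \emph{tame} if
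\[
\sup_{X,Y\in\cG}\E[\abs{X-Y}\one_B]<\infty
\]
for every nonempty $\cG\subseteq\cK$ that is bounded in probability. If $\cK$ is bounded in $\OL(\bP)$, every measurable set is tame. Part (3) below is a variant of \cite[Proposition 2.2]{GLX}.

\begin{lem}\label{regular}
Let $\cS$ be a nonempty subset of $\cK$.
\begin{enumerate}
\item If $\gamma_A(\cS)=0$ and $\ep>0$, there is $B\subseteq A$, regular for $\cS$, with $\bP(A\setminus B)<\ep$.
\item Every set that is regular for $\cS$ is tame.
\item Let $\cK$ be bounded in probability and let $B=\bigcup_{j\geq1}B_j$, with each $B_j$ regular for $\cS$. There is $h\in\cH_B$, strictly positive on $B$, such that $h\cK$ is bounded in $\OL(\bP)$ and $\osc(X,h)=0$ for all $X\in\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $k\geq1$, choose $h_k\in\cH_A$ with $F_A(X,h_k)<2^{-k-1}\ep$ for all $X\in\cS$. Let $B=A\cap\bigcap_k\{h_k\geq\frac12\}$. Then $\bP(A\setminus B)\leq\sum_k2\E[\one_A-h_k]<\ep$. For $X\in\cS$, we have $\osc(X,\one_B)\leq2\osc(X,h_k)\to0$.

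(2) Let $B$ be regular for $\cS$ and fix $X_0\in\cS$. There is $\delta>0$ such that $\E[\abs{Y-X_0}\one_B]\leq1$ on $\cK(X_0,\delta)$. If $\cG\subseteq\cK$ is bounded in probability, there is $t\in(0,1]$ such that $\nz{t(Y-X_0)}<\delta$ for all $Y\in\cG$. Then $X_0+t(Y-X_0)\in\cK(X_0,\delta)$, and so $\E[\abs{Y-X_0}\one_B]\leq1/t$ for all $Y\in\cG$.

(3) By (2), $c_j=\sup_{X,Y\in\cK}\E[\abs{X-Y}\one_{B_j}]$ is finite. Fix $X_0\in\cK$ and put
\[
h=\frac1{1+\abs{X_0}}\sum_{j=1}^\infty\frac{2^{-j}}{1+c_j}\one_{B_j}.
\]
Then $\E[h\abs{Y}]\leq\E[h\abs{X_0}]+\E[h\abs{Y-X_0}]\leq2$ for $Y\in\cK$. Moreover,
\[
\E[h\abs{Y-X}]\leq\sum_{j=1}^m\E[\abs{Y-X}\one_{B_j}]+2^{-m}\qquad(X,Y\in\cK).
\]
Hence $\osc(X,h)\leq2^{-m}$ for all $X\in\cS$ and all $m$.
\end{proof}

We come to the key property of the oscillation.

\begin{prop}\label{concave}
Let $A$ be tame and let $h\in\cH_A$.
\begin{enumerate}
\item The function $\osc(\cdot,h)$ is finite and concave on $\cK$.
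\item If $X_n,X\in\cK$, $X_n\to X$ in probability and $\E[\abs{X_n-X}\one_A]\to0$, then $\limsup_n\osc(X_n,h)\leq\osc(X,h)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The value $\osc(X,h)$ is the limit of $\E[h\abs{Y_n-X}]$ along a sequence in $\cK$ converging to $X$ in probability. Such a sequence is bounded in probability, so the limit is finite by tameness.

Let $X=tX'+(1-t)X''$ with $X',X''\in\cK$ and $0<t<1$. Choose sequences $Y_n'\to X'$ and $Y_n''\to X''$ in $\cK$ that realize $\osc(X',h)$ and $\osc(X'',h)$ in this way. Put $U_n=t(Y_n'-X')$ and $V_n=(1-t)(Y_n''-X'')$. For fixed $n$, the random variable $h\abs{U_n}$ is integrable, and $V_m\to0$ in probability. By dominated convergence there is $m_n\geq n$ with $\E[h(\abs{U_n}\wedge\abs{V_{m_n}})]\leq1/n$. The points
\[
Y_n=tY_n'+(1-t)Y_{m_n}''=X+U_n+V_{m_n}
\]
belong to $\cK$ and converge to $X$ in probability. Since $\abs{u+v}\geq\abs{u}+\abs{v}-2(\abs{u}\wedge\abs{v})$ for real $u,v$,
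\[
\E[h\abs{Y_n-X}]\geq\E[h\abs{U_n}]+\E[h\abs{V_{m_n}}]-\frac2n.
\]
Letting $n\to\infty$ yields $\osc(X,h)\geq t\osc(X',h)+(1-t)\osc(X'',h)$.

(2) Given $\delta>0$, we have $\cK(X_n,\delta/2)\subseteq\cK(X,\delta)$ for large $n$. For these $n$,
\[
\osc(X_n,h)\leq\sup_{Y\in\cK(X,\delta)}\E[h\abs{Y-X}]+\E[\abs{X_n-X}\one_A].
\]
Let $n\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\section{Locally convex-solid topologies on closed sets}

Our aim is to interchange the infimum and the supremum in the definition of $\gamma_A(\cS)$. The use of a minimax theorem to find one exceptional set for a whole convex family goes back at least to Rainwater's theorem on singular measures \cite{Ra}; see Preiss \cite{Pr} for recent extensions of that theorem. Here $\cS$ need not be compact in any sense, so neither Lemma \ref{minimax} nor its version for convexly compact sets \cite[Theorem 4.9]{Z} applies directly. We reduce to the weakly compact case by the scheme of Choquet's capacitability theorem \cite{C}. This requires $\gamma_A$ to be continuous from below.

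\begin{lem}\label{below}
Let $A\in\Sig$, let $\cS_1\subseteq\cS_2\subseteq\cdots$ be nonempty subsets of $\cK$, and let $\cS$ be their union. Then $\gamma_A(\cS)=\sup_m\gamma_A(\cS_m)$.
\end{lem}

\begin{proof}
Only the inequality $\leq$ needs proof. Let $c>\sup_m\gamma_A(\cS_m)$ and choose $h_m\in\cH_A$ such that
\begin{equation}\label{hm}
F_A(X,h_m)\leq c\quad\text{for all }X\in\cS_m.
\end{equation}
The sets $\cS_m$ increase and $F_A(X,\cdot)$ is convex, so every FCC of $(h_m)$ also satisfies \eqref{hm}. By Lemma \ref{komlos}, we may thus assume that $h_m\to h\in\cH_A$ a.s. Put $f_k=\inf_{m\geq k}h_m\in\cH_A$, so that $f_k\uparrow h$.

Fix $k$ and $X\in\cS$. For large $m$ we have $X\in\cS_m$ and $f_k\leq h_m$. As $\osc(X,\cdot)$ is increasing,
\[
F_A(X,f_k)\leq F_A(X,h_m)+\E[h_m-f_k]\leq c+\E[h_m-f_k].
\]
Letting $m\to\infty$ and taking the supremum over $X$, we get $\gamma_A(\cS)\leq c+\E[h-f_k]$. The last term tends to $0$ as $k\to\infty$.
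\end{proof}

The following spaces allow us to treat both closedness assumptions at once. For a countable measurable partition $\pi=(E_j)_{j\geq1}$ of $\Om$ modulo null sets, with empty members allowed, let
\[
\OL_\pi=\{X\in\ZL(\bP):X\one_{E_j}\in\OL(\bP)\text{ for all }j\},
\]
with the seminorms $\E[\abs{X}\one_{E_j}]$. This Fr\'echet space is the product of the Banach spaces $\OL(E_j)$, and convergence in it implies convergence in probability. Its weak topology is the product of the weak topologies. By the theorems of Dunford--Pettis and Tychonoff, a set that is uniformly integrable on each $E_j$ is therefore relatively weakly compact in $\OL_\pi$.

\begin{prop}\label{exchange}
Let $A\subseteq E_1$ be tame, and let $\cS\subseteq\cK$ be a nonempty closed convex subset of $\OL_\pi$. Then
\[
\gamma_A(\cS)=\sup_{X\in\cS}\lambda_A(X).
\]
\end{prop}

\begin{proof}
The inequality $\geq$ follows from Proposition \ref{point}. Given a real number $c<\gamma_A(\cS)$, we find $X\in\cS$ with $\lambda_A(X)\geq c$.

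By Proposition \ref{concave}, each function $F_A(\cdot,h)$, $h\in\cH_A$, is finite, concave and upper semicontinuous on $\cS$ for the topology of $\OL_\pi$. Its superlevel sets are closed and convex, hence weakly closed. It is therefore weakly upper semicontinuous.

Put $\cC_0=\cS$. Suppose that $\cC_{n-1}$ is nonempty, closed and convex, with $\gamma_A(\cC_{n-1})>c$. The closed convex sets
\[
\Big\{X\in\cC_{n-1}:\E\big[(\abs{X}-M)^+\one_{E_1\cup\dots\cup E_n}\big]\leq\frac1n\Big\},\qquad M=1,2,\dots,
\]
increase to $\cC_{n-1}$. By Lemma \ref{below}, for some $M=M_n$ this set is nonempty and has $\gamma_A$-value greater than $c$. Call it $\cC_n$. The set $\cC=\bigcap_n\cC_n$ is closed, convex and uniformly integrable on each $E_j$, so it is weakly compact.

We claim that $\cC\neq\emptyset$ and $\gamma_A(\cC)\geq c$. Fix $h\in\cH_A$ and choose $X_n\in\cC_n$ with $F_A(X_n,h)>c$. Whenever $n\geq k\geq j$,
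\[
\E\big[(\abs{X_n}-M_k)^+\one_{E_j}\big]\leq\frac1k.
\]
Since finite subsets of $\OL(E_j)$ are uniformly integrable, it follows that $(X_n)$ is uniformly integrable on each $E_j$. Let $X$ be a weak cluster point of $(X_n)$. Then $X$ lies in every $\cC_k$, and $F_A(X,h)\geq c$ by weak upper semicontinuity. As $h$ was arbitrary, the claim is proved.

Now apply Lemma \ref{minimax} to $F_A$ on $\cC\times\cH_A$. Together with Proposition \ref{point}, it gives
\[
\max_{X\in\cC}\lambda_A(X)=\max_{X\in\cC}\inf_{h\in\cH_A}F_A(X,h)=\gamma_A(\cC)\geq c.\qedhere
\]
\end{proof}

The trivial partition gives an exact formula, which holds whether or not the topology is locally convex.

\begin{cor}\label{formula}
If $\cK$ is bounded and norm closed in $\OL(\bP)$, then for every $A\in\Sig$,
\[
\sup_{X\in\cK}\lambda_A(X)=\inf_{0\leq h\leq\one_A}\Big(\E[\one_A-h]+\sup_{X\in\cK}\osc(X,h)\Big).
\]
\end{cor}

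We prove Theorem \ref{tB} in a more general form, in which only the set of limit points under consideration has to be closed.

\begin{thm}\label{main}
Let $\cK\subseteq\ZL(\bP)$ be convex. Let $\cS\subseteq\cK$ be a nonempty convex set that is either closed in $\ZL(\bP)$ or a norm closed subset of $\OL(\bP)$. The following are equivalent.
\begin{enumerate}
\item The $\ZL(\bP)$-topology on $\cK$ is locally convex-solid at each point of $\cS$.
\item The $\ZL(\bP)$-topology on $\cK$ is uniformly locally convex-solid on $\cS$.
\item For each $\ep>0$ there is a set $B$, regular for $\cS$, with $\bP(B)>1-\ep$.
\end{enumerate}
If $\cK$ is bounded in probability, they are equivalent to
\begin{enumerate}
\item[(4)] There is $\Q\sim\bP$ such that $\E_\Q[\abs{X_n-X}]\to0$ whenever $X_n\in\cK$, $X\in\cS$ and $X_n\to X$ in probability.
\end{enumerate}
In that case $\Q$ can be chosen so that $\cK$ is bounded in $\OL(\Q)$.
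\end{thm}

\begin{proof}
(1)$\implies$(3). Translating $\cK$ and $\cS$ by a point of $\cS$ preserves the hypotheses and the conclusion, so assume that $0\in\cS$. By Lemma \ref{lambda}, $\lambda_\Om$ vanishes on $\cS$. In particular, $\gamma_\Om(\{0\})=0$ by Proposition \ref{point}. Let $\ep>0$. Parts (1) and (2) of Lemma \ref{regular}, applied to $\{0\}$, give tame sets $A_j$ with $\bP(A_j)>1-2^{-j}\ep$ for $j\geq1$. Put $A=A_1$.

If $\cS$ is a norm closed subset of $\OL(\bP)$, let $\pi=(\Om,\emptyset,\emptyset,\dots)$. Otherwise $\cS$ is closed in $\ZL(\bP)$, and we let $E_j=A_j\setminus\bigcup_{i<j}A_i$. Then $\cK\subseteq\OL_\pi$, because $0\in\cK$ and the $A_j$ are tame. In both cases $\cS$ is a closed convex subset of $\OL_\pi$ and $A\subseteq E_1$. Since $\lambda_A\leq\lambda_\Om$, Proposition \ref{exchange} yields $\gamma_A(\cS)=0$. By Lemma \ref{regular}(1), there is $B\subseteq A$, regular for $\cS$, with $\bP(A\setminus B)<\ep/2$. Thus $\bP(B)>1-\ep$.

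(3)$\implies$(2). Given $\ep$ and $B$ as in (3), let $\cW=\{Z\in\ZL(\bP):\E[\abs{Z}\one_B]<\ep\}$. This set is convex and solid, and $\nz{Z}<2\ep$ on it. By regularity, $(X+\cW)\cap\cK$ is a relative neighborhood of each $X\in\cS$.

The implication (2)$\implies$(1) is trivial. If (4) holds, the sets $\{\mathrm d\Q/\mathrm d\bP\geq r\}$, $r>0$, are regular for $\cS$, and (3) follows. Finally, suppose that (3) holds and $\cK$ is bounded in probability. Lemma \ref{regular}(3) gives an a.s.\ strictly positive $h\in\cH_\Om$ such that $h\cK$ is bounded in $\OL(\bP)$ and $\osc(\cdot,h)=0$ on $\cS$. The measure $\mathrm d\Q=(h/\E[h])\,\mathrm d\bP$ has the required properties.
\end{proof}

Theorem \ref{tB} follows by taking $\cS=\cK$ and using Lemma \ref{lambda} for Condition (5).

\section{Uniform integrability}

The step from agreement of topologies to uniform integrability is due to Gao, Leung and Xanthos. We need a weighted version, and we repeat their argument from the proof of \cite[Proposition 2.4]{GLX}.

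\begin{lem}\label{ui}
Let $\cK$ be convex, bounded in $\OL(\bP)$ and closed in $\ZL(\bP)$. If $h\in\IL_+(\bP)$ and $\osc(X,h)=0$ for all $X\in\cK$, then $h\cK$ is $\bP$-uniformly integrable.
\end{lem}

\begin{proof}
A bounded set in $\OL(\bP)$ that is not uniformly integrable contains a sequence equivalent to the unit vector basis of $\ell^1$ \cite[Theorem 5.2.9]{AK}. So if the lemma fails, there are $c>0$ and $X_k\in\cK$ with $\E[h\abs{\sum a_kX_k}]\geq c\sum\abs{a_k}$ for all finitely supported real sequences $(a_k)$. After passing to a subsequence, the arithmetic means $S_m$ of $(X_k)$ converge a.s.\ to some $X$, and $X\in\cK$. Since $\osc(X,h)=0$, the sequence $(hS_m)$ converges in $\OL(\bP)$. But $\E[h\abs{S_{2m}-S_m}]\geq c$ for all $m$, a contradiction.
\end{proof}

We obtain a pointwise version of \cite[Corollary 3.3]{GLX}.

\begin{cor}\label{cui}
Let $\cK\subseteq\ZL(\bP)$ be convex and bounded in probability. Then $\cK$ is $\Q$-uniformly integrable for some $\Q\sim\bP$ if and only if the $\ZL(\bP)$-topology on $\ol\cK$ is locally convex-solid at each point of $\ol\cK$.
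\end{cor}

\begin{proof}
The set $\ol\cK$ is convex and bounded in probability. If $\cK$ is $\Q$-uniformly integrable, then so is $\ol\cK$, by Fatou's lemma. The $\ZL(\Q)$- and $\OL(\Q)$-topologies then agree on $\ol\cK$, and Theorem \ref{tB} applies. For the converse, Theorem \ref{main} gives $\Q\sim\bP$ such that $\ol\cK$ is bounded in $\OL(\Q)$ and the two topologies agree on it. Apply Lemma \ref{ui} to $\ol\cK$, with $\Q$ in place of $\bP$ and $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Vitali's convergence theorem gives (3)$\implies$(2), and (2)$\implies$(1) is clear. Lemma \ref{lambda} and Corollary \ref{cui} give (1)$\implies$(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
By \cite{BS}, a convex subset of $\ZL_+(\bP)$ that is bounded in probability is bounded in $\OL(\bP')$ for some $\bP'\sim\bP$. We may thus assume that $\cK$ is bounded in $\OL(\bP)$. By Fatou's lemma, so is $\cL=\ol\cK$, which is also norm closed. In this proof $\cD$, $\lambda$, $\osc$ and $\gamma$ refer to $\cL$.

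Write $X\lhd Y$ if $X\in\cL$ and $Y\in\ol{\co\cL(X,\delta)}$ for every $\delta>0$. In this case \eqref{neg}, convexity and Fatou's lemma give $\E[(Y-X)^-/(1+X)]\leq\delta$ for all $\delta$. Hence $Y\geq X$.

Suppose that $X_i\lhd Y_i$ for $i\geq1$. Put $X=\sum2^{-i}X_i$ and $Y=\sum2^{-i}Y_i$, both of which belong to $\cL$. For all $m$ and $\delta$,
\[
\sum_{i\leq m}2^{-i}\cL(X_i,\delta/m)+\sum_{i>m}2^{-i}X_i\subseteq\cL(X,\delta).
\]
Taking convex hulls and closures shows that $\sum_{i\leq m}2^{-i}Y_i+\sum_{i>m}2^{-i}X_i$ lies in $\ol{\co\cL(X,\delta)}$. Letting $m\to\infty$, we get $X\lhd Y$. Note that $\{Y>X\}=\bigcup_i\{Y_i>X_i\}$. Consequently, there is a pair $X\lhd Y$ for which $\bP(Y>X)$ is maximal. Fix such a pair and put $\Om_0=\{Y=X\}$. By maximality,
\begin{equation}\label{max}
X'\lhd Y'\implies Y'=X'\text{ a.s.\ on }\Om_0.
\end{equation}

As $\cK$ is dense in $\cL$, for each $k$ there are a finite set $\cG_k\subseteq\cK\cap\cL(X,1/k)$ and $Z_k\in\co\cG_k$ with $\nz{Z_k-Y}<1/k$. List the elements of $\cG_1,\cG_2,\dots$ consecutively. The resulting sequence converges to $X$, and $(Z_k)$ is an FCC of it. This proves (2).

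For (1), we first show that $\lambda_{\Om_0}$ vanishes on $\cL$. Otherwise there are $X'\in\cL$, $c>0$ and $W_k\in\cD(X',1/k)$ with $\nz{W_k\one_{\Om_0}}\geq c$. Every FCC of $(W_k)$ has the same properties, because the sets $\cD(X',1/k)$ are convex and decreasing and $\nz{\cdot}$ is concave on $\ZL_+(\bP)$. Since $(W_k)$ is bounded in $\OL(\bP)$, we may assume by Lemma \ref{komlos} that $W_k\to W$ a.s. Then $\nz{W\one_{\Om_0}}\geq c$. By \eqref{compare}, there are $Y_k'\in\co\cL(X',1/k)$ with $W_k-(Y_k'-X')\to0$ in probability. Thus $X'\lhd X'+W$, contrary to \eqref{max}.

Corollary \ref{formula} now gives $\gamma_{\Om_0}(\cL)=0$. By Lemmas \ref{regular} and \ref{ui}, there is $h\in\cH_{\Om_0}$, a.s.\ strictly positive on $\Om_0$, such that $h\cL$ is $\bP$-uniformly integrable. Then (1) holds for the probability measure with density proportional to $h+\one_{\Om\setminus\Om_0}$.

Finally, suppose that a set $\Om_0$ satisfies (2), and that $\Om_0'$ satisfies (1) with a measure $\Q'$. On $\Om_0'$, the sequence in (2) converges to $X$ in $\OL(\Q')$, and hence so does its FCC. Therefore $\Om_0'\subseteq\Om_0$ up to a null set. Uniqueness follows by symmetry.
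\end{proof}

\section{Construction of Example C}

In this section $\bP$ is nonatomic. We attach random variables to the nodes of a tree, in such a way that each branch can be handled by discarding a small set but no weight handles all branches. Relative compactness comes from Roberts' method of needle points \cite{Ro,KPR}, used with products of independent random variables as in Bourgain and Rosenthal \cite{BR}. The next two lemmas adapt those constructions, and we prove them in full.

For $N\geq2$, let $\nu_N$ be the law that gives mass $2^{-k}/N$ to the point $2^k$, $1\leq k\leq N$, and the remaining mass to $0$. It has mean $1$, and $\nu_N((0,\infty))\leq\frac12$.

\begin{lem}\label{needle}
Let $\xi_1,\dots,\xi_n$ be independent with law $\nu_N$, and let $a_i\geq0$ satisfy $\sum a_i=1$. There is a constant $c\in[0,1]$ such that $\nz{\sum a_i\xi_i-c}\leq3/\sqrt N$.
\end{lem}

\begin{proof}
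Summing geometric series gives
\[
\bP(a_i\xi_i>1)\leq\frac{2a_i}N,\qquad
\E\big[(a_i\xi_i)^2\one_{\{a_i\xi_i\leq1\}}\big]\leq\frac{2a_i}N.
\]
Let $Z=\sum a_i\xi_i\one_{\{a_i\xi_i\leq1\}}$ and $c=\E[Z]\in[0,1]$. Both $\bP(Z\neq\sum a_i\xi_i)$ and the variance of $Z$ are at most $2/N$. Hence $\nz{\sum a_i\xi_i-c}\leq2/N+\sqrt{2/N}\leq3/\sqrt N$.
\end{proof}

Choose positive integers $N_1,n_1,N_2,n_2,\dots$ successively, as follows. With $R_{j-1}=2^{N_1+\dots+N_{j-1}}$, take $N_j\geq2$ so large that
\begin{equation}\label{Nj}
3R_{j-1}\,n_1\cdots n_{j-1}/\sqrt{N_j}\leq2^{-j}.
\end{equation}
Empty sums are $0$ and empty products are $1$. Then take $n_j$ so large that the average of $n_j$ independent variables with law $\nu_{N_j}$ is within $2^{-j}$ of $1$ in $\OL$-norm. Since $\bP$ is nonatomic, there is an independent family $(\xi_{j,i}:j\geq1,\ 1\leq i\leq n_j)$ in which $\xi_{j,i}$ has law $\nu_{N_j}$. Thus
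\begin{equation}\label{mean}
\E[\abs{\bar\xi_j-1}]\leq2^{-j},\qquad\text{where }\bar\xi_j=\frac1{n_j}\sum_{i=1}^{n_j}\xi_{j,i}.
\end{equation}

Let $T_j=\prod_{l=1}^j\{1,\dots,n_l\}$, with $T_0=\{\emptyset\}$. Let $T=\bigcup_{j\geq0}T_j$ be the set of nodes and $\partial T=\prod_{l=1}^\infty\{1,\dots,n_l\}$ the set of branches. We write $\abs{s}$ for the length of a node $s$, $si$ for $s$ followed by $i$, and $t|j$ for the first $j$ terms of $t$. We write $s\preceq t$ if $s$ is an initial segment of $t$, possibly equal to $t$. Put
\[
g_s=\prod_{j=1}^{\abs{s}}\xi_{j,s_j}\qquad(s\in T).
\]

\begin{lem}\label{tree}
The random variables $g_s\geq0$ have the following properties.
\begin{enumerate}
\item $\E[g_s]\leq1$, $\bP(g_s>0)\leq2^{-\abs{s}}$, and $\{g_u>0\}\subseteq\{g_s>0\}$ if $s\preceq u\in T$.
\item The set $\cG=\{\sum_{s\in T}a_sg_s:a_s\geq0,\ \sum a_s\leq1\}$ is totally bounded in $\ZL(\bP)$.
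\item If $0<h\leq1$ a.s., there is $t\in\partial T$ with $\liminf_j\E[hg_{t|j}]>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definition and independence; in fact $\E[g_s]=1$.

(2) Let $\cG_j$ be the compact subset of $\cG$ obtained by using only nodes of length at most $j$. Take $\sum a_sg_s\in\cG_j$ with $j\geq1$. For $s\in T_{j-1}$, put $b_s=\sum_ia_{si}$. We have $\sum_ia_{si}g_{si}=g_s\sum_ia_{si}\xi_{j,i}$ and $0\leq b_sg_s\leq R_{j-1}$. Also $\nz{RZ}\leq R\nz{Z}$ for $R\geq1$. Lemma \ref{needle} therefore gives $c_s\in[0,1]$ with
\[
\Big\lVert\sum_ia_{si}g_{si}-b_sc_sg_s\Big\rVert_0\leq3R_{j-1}/\sqrt{N_j}.
\]
Replace $\sum_ia_{si}g_{si}$ by $b_sc_sg_s$ for each $s\in T_{j-1}$. The result lies in $\cG_{j-1}$, and by \eqref{Nj} it is within $2^{-j}$ of the original element. By iteration, every element of $\bigcup_m\cG_m$ is within $2^{-j}$ of $\cG_j$. This union is dense in $\cG$, so (2) follows.

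(3) The average of $g_s$ over $s\in T_j$ is $\bar g_j=\bar\xi_1\cdots\bar\xi_j$. By independence and \eqref{mean}, $\E[\abs{\bar g_j-\bar g_{j-1}}]\leq2^{-j}$. Hence $(\bar g_j)$ converges in $\OL(\bP)$ to some $g\geq0$ with $\E[g]=1$, and $\beta=\E[hg]>0$. Choose $J$ with $2^{-J}\leq\beta/4$. Then $\E[h\bar g_J]\geq3\beta/4$, so $\E[hg_u]\geq3\beta/4$ for some $u\in T_J$. For any $s\in T_{j-1}$,
\[
\frac1{n_j}\sum_i\E[hg_{si}]=\E[hg_s\bar\xi_j]\geq\E[hg_s]-\E[g_s\abs{\bar\xi_j-1}]\geq\E[hg_s]-2^{-j}.
\]
Thus some successor $si$ satisfies $\E[hg_{si}]\geq\E[hg_s]-2^{-j}$. Starting from $u$ and choosing such successors, we obtain a branch $t$ with $\E[hg_{t|j}]\geq\beta/2$ for all $j\geq J$.
\end{proof}

Now partition $\Om$ into measurable sets $\Om'$ and $D_s$, $s\in T$, all of positive probability. Carry out the construction above on $\Om'$ with the conditional probability, and extend each $g_s$ by zero. All three statements of Lemma \ref{tree} remain valid for $\bP$. The sets $D_s$ will record positions in the tree.

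Let $\Delta=T\cup\partial T$, and let $[s]=\{t\in\Delta:s\preceq t\}$ for $s\in T$. The map $t\mapsto(\one_{[s]}(t))_{s\in T}$ identifies $\Delta$ with a closed subset of $\{0,1\}^T$, which makes $\Delta$ compact and metrizable. The sets $[s]$ and $\{s\}=[s]\setminus\bigcup_i[si]$ are clopen, and $t|j\to t$ for $t\in\partial T$. Let $\cP$ be the compact metrizable space of Borel probability measures on $\Delta$ under weak convergence. By the Stone--Weierstrass theorem, the functions $\one_{[s]}$ span a dense subspace of $C(\Delta)$. Hence $\mu_n\to\mu$ in $\cP$ if and only if $\mu_n([s])\to\mu([s])$ for all $s\in T$.

For $\mu\in\cP$, define
\[
X_\mu=\sum_{s\in T}\mu([s])\one_{D_s}+\sum_{s\in T}\mu(\{s\})g_s.
\]
Then $X_\mu\geq0$ and $\E[X_\mu]\leq2$, and the map $\mu\mapsto X_\mu$ preserves countable convex combinations. For a finite set $I\subseteq T$, put
\[
O_I=T\cup\bigcup_{s\in I}[s]\subseteq\Delta,\qquad B_I=\bigcup_{s\in I}\{g_s>0\}\subseteq\Om.
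\]
Let $\cM$ consist of all $\mu\in\cP$ such that for every $\ep>0$ there is a finite $I\subseteq T$ with
\begin{equation}\label{M}
\bP(B_I)<\ep\quad\text{and}\quad\mu(O_I)>1-\ep.
\end{equation}
Our example is
\[
\cK=\{X_\mu:\mu\in\cM\}.
\]

\begin{lem}\label{lM}
The set $\cM$ is a $G_\delta$ in $\cP$. It contains all Dirac measures and all countable convex combinations of its elements.
\end{lem}

\begin{proof}
Each $O_I$ is open, so $\mu\mapsto\mu(O_I)$ is lower semicontinuous. For fixed $\ep$, the measures satisfying \eqref{M} for some $I$ thus form an open set. Intersecting these sets over $\ep=1/k$ gives $\cM$.

For the Dirac measure at a node, take $I=\emptyset$. For the Dirac measure at a branch $t$, take $I=\{t|j\}$ with $j$ large. Finally, let $\mu=\sum a_i\mu_i$ be a countable convex combination of members of $\cM$. Given $\ep$, choose $m$ with $\sum_{i>m}a_i<\ep/2$. For $i\leq m$, choose $I_i$ satisfying \eqref{M} for $\mu_i$ and $\ep/(2m)$. Then $I=\bigcup_{i\leq m}I_i$ satisfies \eqref{M} for $\mu$ and $\ep$.
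\end{proof}

\begin{prop}\label{homeo}
The map $\mu\mapsto X_\mu$ is a homeomorphism from $\cM$ onto $\cK$ with the $\ZL(\bP)$-topology. This topology is locally convex on $\cK$.
\end{prop}

\begin{proof}
Since $X_\mu$ equals the constant $\mu([s])$ on $D_s$, the map is injective and its inverse is continuous.

Let $\mu\in\cM$ and $\ep>0$, and choose $I$ as in \eqref{M}. There is a finite set $T'\subseteq T$ such that the clopen set $V=T'\cup\bigcup_{s\in I}[s]$ satisfies $\mu(V)>1-\ep$. Suppose that $\mu_n\to\mu$. By Lemma \ref{tree}(1), $g_u$ vanishes off $B_I$ whenever the node $u$ extends a member of $I$. Therefore
\begin{align*}
\E\big[\abs{X_{\mu_n}-X_\mu}\one_{\Om\setminus B_I}\big]
\leq{}&\sum_{s\in T}\abs{\mu_n([s])-\mu([s])}\,\bP(D_s)\\
&+\sum_{s\in T'}\abs{\mu_n(\{s\})-\mu(\{s\})}+\mu_n(\Delta\setminus V)+\mu(\Delta\setminus V).
\end{align*}
Both sums tend to $0$, the first by dominated convergence, and $\mu_n(\Delta\setminus V)\to\mu(\Delta\setminus V)$. Thus
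\begin{equation}\label{est}
\limsup_n\E\big[\abs{X_{\mu_n}-X_\mu}\one_{\Om\setminus B_I}\big]\leq2\ep.
\end{equation}
In particular, $\limsup_n\nz{X_{\mu_n}-X_\mu}\leq3\ep$. As $\ep$ is arbitrary, the map is continuous.

By continuity of the inverse, \eqref{est} applies to every sequence in $\cK$ that converges to $X_\mu$ in probability. Hence $\osc(X_\mu,\one_{\Om\setminus B_I})\leq2\ep$. The set $\cK$ is convex by Lemma \ref{lM}, and Proposition \ref{point} gives $\lambda_\Om(X_\mu)\leq3\ep$. Thus $\lambda_\Om(X_\mu)=0$, and Lemma \ref{lambda} yields local convexity at $X_\mu$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{tD}]
By Lemma \ref{lM}, $\cK$ contains all countable convex combinations of its elements. It is contained in the sum of $\cG$ and the compact set $\{\sum m_s\one_{D_s}:0\leq m_s\leq1\}$, so it is relatively compact in $\ZL(\bP)$ by Lemma \ref{tree}(2). Being homeomorphic to $\cM$, it is completely metrizable, and hence a $G_\delta$ in $\ZL(\bP)$. This proves (1), and (2) is part of Proposition \ref{homeo}.

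For (3), let $\Q\sim\bP$ and put $h=1\wedge\frac{\mathrm d\Q}{\mathrm d\bP}$. Take a branch $t$ as in Lemma \ref{tree}(3). The Dirac measures $\delta_{t|j}$ converge to $\delta_t$ in $\cM$, so $X_{\delta_{t|j}}\to X_{\delta_t}$ in probability within $\cK$. On $\Om'$ the difference of these random variables is $g_{t|j}$. Consequently,
\[
\liminf_j\E_\Q\big[\abs{X_{\delta_{t|j}}-X_{\delta_t}}\big]\geq\liminf_j\E[hg_{t|j}]>0.
\]
Hence the $\ZL(\Q)$- and $\OL(\Q)$-topologies do not agree on $\cK$.
\end{proof}

\end{document}
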